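\documentclass[a4paper,11pt]{article}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definition}{Definition}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Sharp rates for spatially-adaptive sensing\\ in nonparametric regression
\footnotetext{\emph{Mathematics subject classification.} 62G08 (primary); 62L05, 62G20 (secondary).}
\footnotetext{\emph{Keywords.} Adaptive sensing, sequential design, minimax rates, spatial adaptation, detectable functions.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Adaptive sensing is known to speed up the uniform estimation of sparse, detectable regression functions, but the best rate has been known only up to logarithmic factors. In this paper, we find the minimax rate exactly, over a larger range of parameters. We also describe an algorithm which attains it without knowing the smoothness, sparsity or detectability of the function. One boundary case is an exception: there adaptation has a logarithmic price, and our algorithm pays no more than is necessary.
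\end{abstract}

\section{Introduction}

An experimenter who takes measurements one at a time can let the early results decide where to measure next. This strategy, called \emph{adaptive sensing}, sequential design or active learning, is well understood for the recovery of sparse vectors \citep{haupt,arias,castro14,malloy}.

We will study it in nonparametric regression. The aim is to estimate $f:[0,1]\to\mathbb R$, uniformly over an interval $I$, from observations
\[Y_n=f(x_n)+\varepsilon_n,\qquad \varepsilon_n\overset{\mathrm{i.i.d.}}{\sim}N(0,\sigma^2),\]
where $x_n$ may depend on the earlier data. Over H\"older classes, this freedom does not improve the rate \citep{castro05}. The recent lower bound of \citet{paquier} for sequential minimisation implies that it does not even remove the logarithm in the uniform rate. Gains need further structure, such as piecewise constancy \citep{castro05} or convexity \citep{simchowitz}.

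The closest work to ours is that of \citet{bull}, who modelled the spatially-inhomogeneous functions of \citet{dj} by classes $\F$ of \emph{sparse and detectable} functions. With $\alpha(s)=s/(2s+1)$, and smoothness indices $r',s'$ recalled below, his main theorem gives an algorithm with rate
\begin{equation}\label{eq:bull}
\left(n/\log(n)^3\right)^{-\alpha(\min(r',s'))}\log(n)^{1(r'=s')}.
\end{equation}
His lower bound is $n^{-\alpha(\min(r',s'))}$, and we know of no later work narrowing the gap.

We will show that the minimax rate is $(n/\log(n)^{\kappa})^{-\alpha(\min(r',s'))}$, where $\kappa=1$ for most classes. The exceptions are a critical case, where $\kappa=2$, and an extreme case, where $\kappa=0$. A single algorithm, told only the interval $I$, attains this rate in all but the extreme case. In that case it attains $\kappa=1$, and we prove this loss is the price of adaptation. We also remove Bull's requirement that $f$ be globally $\frac12$-H\"older.

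Bull's algorithm does not need to know $I$. We too can do without it, keeping the same rates on closed intervals interior to $I$. Up to the endpoints of an unknown $I$, we will see that a further price must in general be paid. We improve on \eqref{eq:bull} there for every class, and find the exact price in all but the critical case.

The main idea is that testing a design is cheaper than using it. To estimate $f$ uniformly, we must find all of its large wavelet coefficients, and this costs a factor $\log(n)$. To reject a design, we need find only the few coefficients it would miss at one point. We can thus afford to test many designs, and spend the full budget only on the best.

Section~\ref{sec:alg} describes the algorithm, and Section~\ref{sec:theory} states our results. Proofs are given in Appendix~\ref{sec:proofs}. Our concern is with rates; we have not tuned the algorithm for practical use, and report no experiments.

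\section{The adaptive-sensing algorithm}\label{sec:alg}

We first explain how to estimate $f$ under a given design, then how to search for large coefficients, and finally how to choose the design.

The algorithm runs in stages $m$, starting from a fixed large $m$. Within a stage, we write
\[n=2^m,\qquad \ell=\log(m)^2,\qquad \nu(z)=(1+|z|)^{-2},\qquad \pi_i=m/(m+i)^2.\]
Stage $m$ takes $O(2^m)$ observations, which we pad to a fixed multiple of $2^m$. At any time, we report the estimate from the last completed stage. We take $\sigma$ as known, and allow randomised designs, both here and in our lower bounds.

\subsection{Estimation under varying designs}\label{sec:est}

Fix $j_0\ge1$, and an orthonormal wavelet basis $\varphi_{j_0,k},\psi_{j,k}$ of $L^2([0,1])$, with $j\ge j_0$ and $0\le k<2^j$, as in \citet{cdv}. We assume the functions at level $j$ are bounded by a constant times $2^{j/2}$, and vanish outside
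\[S_{j,k}=2^{-j}[k-L+1,k+L)\cap[0,1).\]
For an index $\mu=(j,k)$, set $\theta_\mu=2^{j/2}\int f\psi_\mu$, and call $b_\mu=|\theta_\mu|$ its \emph{height}. We say $\mu$ is \emph{at} $x$ if $x\in S_\mu$, \emph{meets} $I$ if $S_\mu\cap I\ne\emptyset$, and is \emph{inner} if $S_\mu\subseteq I$. In stage $m$, the algorithm uses only levels up to $m^2$.

An \emph{intensity} is a function $q\ge1$ on $[0,1)$, whose integral is bounded by a fixed constant. To \emph{sample from} $q$, we draw $n'=\lceil n\int q\rceil$ independent design points from the density $q/\int q$, and form the unbiased estimates
\[\hat\theta_\mu=\frac{2^{j/2}\int q}{n'}\sum_{a=1}^{n'}\frac{Y_a\psi_\mu(x_a)}{q(x_a)}.\]
Scaling coefficients are estimated in the same way. The accuracy of $\hat\theta_\mu$ is governed by
\[N_\mu(q)=n2^{-j}\inf_{S_\mu}q.\]

From a separate sample with $q=1$, form the unthresholded wavelet estimate $\hat f^{\mathrm{lin}}$ up to level $m/4$, and set $\hat V=\sigma+1+\|\hat f^{\mathrm{lin}}\|_\infty$. For a large constant $C_0$, depending only on the basis, define the soft-threshold estimates
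\begin{equation}\label{eq:soft}
\tilde\theta_\mu=\operatorname{sign}(\hat\theta_\mu)\Big(|\hat\theta_\mu|-C_0\hat V\sqrt{m/N_\mu(q)}\Big)_+1\big(N_\mu(q)\ge m,\ j\le m^2\big).
\end{equation}
Our estimate of $f$ is the wavelet series built from these and the estimated scaling coefficients. Its error at $x$ will be controlled by
\begin{equation}\label{eq:R}
R(q,x)=\sum_{\mu\text{ at }x}\min\Big(b_\mu,\sqrt{m/N_\mu(q)}\Big).
\end{equation}

\subsection{Searching for large coefficients}

To \emph{measure} $\mu$, we observe $Y$ at a uniform point $x\in S_\mu$, and compute $|S_\mu|2^{j/2}Y\psi_\mu(x)$, which has mean $\theta_\mu$.

To \emph{search} a list $\K$ of indices with budget $B$, set $\K_0=\K$, and proceed in rounds $l=0,1,\dots$. We stop if $\K_l$ is empty, or if $n_l=\lfloor B2^{-l}/|\K_l|\rfloor$ is zero. Otherwise, we measure each $\mu\in\K_l$ afresh $n_l$ times, obtaining a mean $W_\mu$, and record
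\[|W_\mu|-m/\sqrt{n_l}\]
as a lower bound on $b_\mu$. The $\lfloor|\K_l|/4\rfloor$ indices with largest $|W_\mu|$ then form $\K_{l+1}$.

A search uses at most $2B$ observations. It is a version of sequential halving \citep{karnin}, and is related to distilled sensing and sequential thresholding \citep{haupt,malloy}. We write $\hat b_\mu$ for the maximum of zero and the bounds on $b_\mu$ recorded so far in the current stage.

\subsection{Adaptive design choices}

Let $\tilde b_\lambda=|\tilde\theta_\lambda|$ be the heights estimated in the previous stage, initially zero. Following \citet{bull}, we will place design points near coefficients already seen to be large. For $\lambda$ at level $i$, let $S^*_\lambda$ be the set of points within $4L2^{-i}$ of $S_\lambda$, and put $U_\lambda=2^i1_{S^*_\lambda}$.

Let $\Lambda_i$ contain the inner indices at level $i$ with $2^{-m}\le\tilde b_\lambda\le2^m$. Let $\partial_i$ contain the $O(1)$ indices at level $i$ which meet $I$ but are not inner. For $p\ge1$, define
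\[P_{i,p}=\sum_{\lambda\in\Lambda_i}\Pi_\lambda(p)U_\lambda+\sum_{\lambda\in\partial_i}U_\lambda,\qquad \Pi_\lambda(p)=\frac{\tilde b_\lambda^p}{\sum_{\lambda'\in\Lambda_i}\tilde b_{\lambda'}^p}.\]
Our \emph{candidates} are the intensities
\[q^{p,i_*}=1+\sum_i\big(\nu(i-i_*)+\pi_i\big)P_{i,p},\]
where $j_0\le i_*\le m^2$, and $p\in[1,m]$ is rational with denominator at most $m$. There are at most $m^5$ of them. We give $q^{p,i_*}$ the weight $\omega(q^{p,i_*})=2^{-a}\pi_{i_*}$, where $p$ is the $a$th rational in a fixed enumeration, and set
\[q^0=1+\sum_q\omega(q)q+m^{-1/2}\sum_i\pi_i\sup_{p\ge1}p^{-2}P_{i,p}.\]
The supremum is the maximum-likelihood envelope of universal coding \citep{shtarkov}. Lemma~\ref{lem:envelope} will show that $q^0$ is an intensity.

\paragraph{Algorithm 1.} Stage $m$ has four steps.
\begin{enumerate}
\item \emph{Targeted searches.} Perform this step twice, once letting $\lambda$ range over all indices, and once over inner indices. For each level $i$ and integer $0\le h\le m$, let $T$ contain the $\lambda$ at level $i$ with $\tilde b_\lambda\ge2^{-h}$. Let $h_i$ be the least $h$ for which $T\ne\emptyset$. For each non-empty $T$, put
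\[\rho=2^{-i}|T|,\qquad \hat\jmath=\frac{\log_2(n\pi_i/\rho)}{1+2h/i}.\]
For each $j\ge i$, search the level-$j$ indices $\mu$ with $S_\mu\subseteq S^*_\lambda$ for some $\lambda\in T$, using budget $n\pi_i\nu(h-h_i)\nu(j-\hat\jmath)$.

\item \emph{Reweighting.} Among the indices meeting $I$ with $0<N_\mu(q^0)\hat b_\mu^2<\ell$, let $\hat\mu$ maximise $\hat b_\mu$. Set
\[q^1=q^0+\sum_q\omega(q)\frac{N_{\hat\mu}(q)}{N_{\hat\mu}(q^0)}\,q,\]
or $q^1=q^0$ if there is no such index. The coefficients in this sum total at most one, so $q^1$ is an intensity.

\item \emph{Screening.} Sample from $q^1$. For each integer $|h|\le m$, search
\[\mathcal L_h=\{\mu:N_\mu(q^1)4^{-h}\ge\ell/4,\ |\hat\theta_\mu|\ge2^{-h-1}\}\]
with budget $n/m$.

\item \emph{Selection.} Define $\hat R(q,x)$ by \eqref{eq:R}, with $\hat b_\mu$ in place of $b_\mu$. Sample from a candidate minimising $\sup_{x\in I}\hat R(q,x)$, and form the estimates \eqref{eq:soft}.
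\end{enumerate}

Steps 3 and 4 test the candidates, and use the best. Steps 1 and 2 are needed only for the sparsest classes, where $q^0$ is spread too thinly for this test. There, one coefficient which $q^0$ would miss is enough to rule out most of the candidates.

\section{Theoretical results}\label{sec:theory}

We begin by recalling the function classes. We then give the minimax rates, and finally consider adaptation to an unknown class.

\subsection{Function classes}

The following definition is that of \citet{bull}, written in terms of heights. For $\mu$ at level $j$, put $a_\mu=2^{js}b_\mu$.

\begin{definition}
The class $\F=\F(p,r,s,t,M,I)$ contains the functions $f$ for which:
\begin{enumerate}
\item $(2^{-j}\sum_kb_{j,k}^p)^{1/p}\le M2^{-jr}$ for all $j$, with a maximum if $p=\infty$;
\item $a_\mu\le M$ for all inner $\mu$; and
\item each $\mu$ meeting $I$, at a level $j\ge\lceil j_0/t\rceil$, has a \emph{parent}: an index $\lambda$ at a level $\lfloor tj\rfloor\le i<j$, with $S_\lambda\supseteq S_\mu$ and $a_\lambda/i\ge a_\mu/j$.
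\end{enumerate}
The scaling coefficients must also obey the bounds in 1 and 2 for level $j_0$.
\end{definition}

These conditions say that $f$ lies in the Besov ball $B^r_{p,\infty}(M)$, is $s$-H\"older on $I$, and is detectable there. We allow $p\in[1,\infty]$, $r,s,M>0$, $s\ge r-\frac1p$, $t\in(0,1)$, and any interval $I$ of positive length, subject to
\begin{equation}\label{eq:range}
r>\tfrac1p\qquad\text{or}\qquad I=[0,1].
\end{equation}
This ensures the wavelet series converges uniformly, and we identify $f$ with its sum. The bound \eqref{eq:bull} was proved for $r\ge\frac12+\frac1p$.

Reading $pu=0$ when $p=\infty$, so that always $pu\le1$, define
\[u=\max(r-s,0),\qquad r'=s+tu,\qquad s'=\frac{s}{1-ptu},\qquad v=\min(r',s'),\]
and
\[c_n(\kappa)=\left(n/\log(n)^\kappa\right)^{-\alpha(v)}.\]
When $u>0$, the sign of $s'-r'$ is that of $pr'-1$. Table~\ref{tab} divides the classes into cases, and defines three exponents for each. We call the last case \emph{extreme}.

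\begin{table}[ht]
\centering
\begin{tabular}{llccc}
\toprule
&&$\kappa_0$&$\kappa_1$&$\kappa_2$\\
case&condition&($\F$ known)&($I$ known)&(neither)\\
\midrule
homogeneous&$u=0$&1&1&1\\
dense&$u>0,\ pr'>1$&1&1&$1+1/(pr')$\\
critical&$u>0,\ pr'=1$&2&2&$5/2$\\
sparse&$0<pu<1,\ pr'<1$&1&1&2\\
sparse (extreme)&$pu=1,\ pr'<1$&0&1&1\\
\bottomrule
\end{tabular}
\caption{Exponents of the logarithm in $c_n(\kappa)$.}\label{tab}
\end{table}

We say an algorithm \emph{attains} the rate $c_n$ if
\[\sup_{x\in I}|\hat f_n(x)-f(x)|=O_p(c_n),\]
uniformly over $f\in\F$.

\subsection{Minimax rates}

Our first result settles the rate when the class is known.

\begin{theorem}\label{thm:minimax}
For each class $\F$, some adaptive-sensing algorithm attains $c_n(\kappa_0)$. If any adaptive-sensing algorithm attains $c_n$, then $c_n\gtrsim c_n(\kappa_0)$.
\end{theorem}

The homogeneous rate is the familiar one for H\"older classes; the interest lies in the cases $u>0$. One logarithm arises because polynomially many coefficients may be large, and all must be found. In the extreme case, only a bounded number can be large at the decisive level, and this logarithm disappears. In the critical case, of order $\log(n)$ levels are equally costly to examine, and a second logarithm appears.

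\subsection{Adapting to an unknown class}

Our main result is that these rates require no knowledge of $p,r,s,t$ or $M$, outside the extreme case.

\begin{theorem}\label{thm:main}
Algorithm 1, given the interval $I$, attains $c_n(\kappa_1)$ over every class $\F(p,r,s,t,M,I)$.
\end{theorem}

We may also drop the knowledge of $I$.

\begin{theorem}\label{thm:free}
There is an algorithm, depending on none of $p,r,s,t,M,I$, with the following properties for every class $\F$.
\begin{enumerate}
\item On each closed interval in the interior of $I$, relative to $[0,1]$, its maximum error is $O_p(c_n(\kappa_1))$, uniformly over $\F$.
\item On the whole of $I$, it attains $c_n(\kappa_2)$.
\end{enumerate}
\end{theorem}

The second part has the same form as Bull's theorem, and improves on \eqref{eq:bull} for every class. Bull's proof gives somewhat more than \eqref{eq:bull}, namely the exponents $1$ in the homogeneous case, and $1+2/(pr')$ in the dense case. We match the first, which is optimal, and improve the second.

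It remains to ask whether $\kappa_1$ and $\kappa_2$ need exceed $\kappa_0$. An algorithm can always favour one class, so the answer must allow exceptions. As in the theory of superefficiency \citep{lecam}, they form a null set.

\begin{theorem}\label{thm:price}
Fix $p,r,s,M$, and an adaptive-sensing algorithm.
\begin{enumerate}
\item Let $pu=1$ and $ps<1$, and fix $I$. The extreme classes are those with $t<1-ps$. For almost no such $t$ does the algorithm attain a rate $o(c_n(\kappa_1))$ over $\F(p,r,s,t,M,I)$.
\item Let $0<pu<1$ and $r>\frac1p$. For almost no $t\in(0,1)$ does the algorithm attain a rate $o(c_n(\kappa_2))$ over $\F(p,r,s,t,M,[0,1-t])$.
\end{enumerate}
\end{theorem}

In the sense of Theorems~\ref{thm:minimax} and~\ref{thm:price}, every entry of Table~\ref{tab} is therefore optimal, except possibly one. For critical classes, up to the endpoints of an unknown interval, we show only that the best exponent lies between $2$ and $5/2$.

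\appendix
\section{Proofs}\label{sec:proofs}

We first prove two lemmas on detectable functions, then the lower bounds, and lastly the upper bounds. The constants $c,C>0$ may change from line to line. Like those implied by $\lesssim$, they depend only on the class, the basis and $\sigma$. We always take $n$ large, and write $m=\log_2n$.

When $u>0$, the Besov condition reads
\begin{equation}\label{eq:besov}
2^{-i}\sum_ka_{i,k}^p\le M^p2^{-ipu}.
\end{equation}
In particular, if $pu=1$ then every $a_\mu\le M$.

\subsection{Results on detectability}\label{sec:det}

Our first lemma builds members of $\F$, extending a construction of \citet{bull}. A \emph{block} consists of an interval $E$, levels $i<j$, and a height $b$; we put $A=b2^{js}$. Its \emph{sites} are a maximal family of level-$j$ indices with disjoint supports inside $E$. In our applications, there will be $\asymp2^j|E|$ of them.

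Take a family of blocks with disjoint intervals, in which every $j$ exceeds every $i$. Let $f_\emptyset$ have zero scaling coefficients, and
\[\theta_{l,k}=2^{-ls}\max(Al/j).\]
The maximum is over blocks with $i\ge l$ and $E\cap2^{-l}[k,k+1)\ne\emptyset$, and is zero if there are none. For a set $\Omega$ of sites, obtain $f_\Omega$ by giving each $\mu\in\Omega$ the value $\theta_\mu=b$ of its block.

\begin{lemma}\label{lem:blocks}
Suppose there are $O(m)$ blocks, each with $j\asymp m$, and each value of $i$ is used $O(1)$ times. Suppose that $i\ge\lfloor tj\rfloor$ whenever $E$ meets $I$. For a small constant $c_0$, suppose $A\le c_0$ and, if $u>0$, also $|E|(2^{iu}A)^p\le c_0$. Then $f_\Omega\in\F$ in either of these situations:
\begin{enumerate}
\item[(a)] $|\Omega|\le n^{c'}$ for a small $c'>0$, and either $pu<1$ or every $A\le n^{-c}$;
\item[(b)] $|\Omega|\le1$, and every $E=x_0+[2^{-i},2^{1-i})$ for a common $x_0$.
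\end{enumerate}
\end{lemma}

\begin{proof}
The support of an index lies within those of its dyadic ancestors. A site meeting $I$ thus has as parent its ancestor at level $i$. An index outside $\Omega$ has as parent its immediate ancestor. Every $a_\mu\le c_0$, which gives the H\"older condition, and also the Besov condition if $u=0$.

For $u>0$, we check \eqref{eq:besov}. At levels containing sites, it follows from the bound on $|\Omega|$. At any other level $l$,
\[2^{-l(1-pu)}\sum_ka_{l,k}^p\le\sum_{\text{blocks}:\,i\ge l}|E|(2^{lu}A)^p+2^{1-l(1-pu)}\sum_{\text{blocks}:\,i\ge l}(Al/j)^p.\]
The first term is at most $c_0\sum2^{-(i-l)pu}\lesssim c_0$. If $pu<1$, the second is $\lesssim c_0m^{1-p}l^p2^{-l(1-pu)}\lesssim c_0$; if every $A\le n^{-c}$, it is $o(1)$. In situation (b), we instead note that at most three coefficients at level $l$ are non-zero.
\end{proof}

We next prepare for the upper bounds. Fix $f\in\F$ and $\kappa\in[0,\frac52]$, and set $\eps=(n/m^\kappa)^{-\alpha(v)}$, so that
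\begin{equation}\label{eq:eps}
n\eps^2=m^\kappa\eps^{-1/v}.
\end{equation}
By \eqref{eq:range}, $b_{j,k}\le M2^{-js_0}$ for some $s_0>0$. Hence indices of height at least $\eps/m^3$ have level $O(m)$. At any point, the heights below $2\eps/m^3$ total $O(\eps)$; we call these \emph{negligible}.

If $u>0$, large coefficients are also rare:
\begin{equation}\label{eq:count}
\#\{\mu:b_\mu\ge b\}\le n^{1-c}b^2\qquad\text{for }b\ge\eps/m^4.
\end{equation}
Indeed, level $j$ holds at most $2^j\min(1,(M2^{-jr}/b)^p)$ of them. If $r>\frac1p$, the total is $\lesssim b^{-1/r}$. Otherwise $I=[0,1]$, only levels with $2^{js}\le M/b$ contribute, and the total is $\lesssim mb^{-(1-pu)/s}$. Both $1/r$ and $(1-pu)/s$ are less than $1/v$, so \eqref{eq:count} follows from \eqref{eq:eps}.

Now fix $\eps\le\tau\lesssim1$; later, $\tau$ will bound the error of the previous stage. A \emph{configuration} consists of $x\in I$, $\delta\in[\eps/m^3,\tau]$, and indices $\mu,\mu^*$ at $x$, with levels $j\le J$ and $b_{\mu^*}\ge\delta$. For a small constant $c_2$, we associate with it the real numbers $A,j',Z,\Gamma$ given by
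\[A=\delta2^{Js},\qquad 2^{j'}=\min\Big(2^j,\Big(\frac{c_2A}{2\tau}\Big)^{1/s}\Big),\qquad Z=\frac{A}{\eps2^{j's}},\qquad\Gamma=2^{j'}\eps^{1/v}.\]
The next lemma finds an ancestor of $\mu^*$ large enough to have been seen already.

\begin{lemma}\label{lem:anchor}
In any configuration, $A\lesssim m$, $1\le Z\le n$, and
\begin{equation}\label{eq:config}
2^{j'-j}\gtrsim(\delta/\tau)^{1/s},\qquad Z\ge(\delta/\tau)2^{(J-j)s}.
\end{equation}
Given $c_1>0$, we may choose $c_2$ so that, whenever $j'\ge c_1m$, there is an \emph{anchor}: an index $\lambda$ at $x$, of level $i\in[tj'-1,j']$, with
\[a_\lambda\ge c_2A,\qquad b_\lambda\ge2\tau,\qquad S_\mu\subseteq S^*_\lambda.\]
\end{lemma}

\begin{proof}
Follow successive parents from $\mu^*$. The ratio of $a$ to the level never decreases, and the chain ends at a bounded level. So $A\le a_{\mu^*}\lesssim J\lesssim m$. The other inequalities follow from $A\ge\delta2^{js}$ and
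\[Z=\max\big((\delta/\eps)2^{(J-j)s},\,2\tau/(c_2\eps)\big).\]

Let $\lambda$ be the first member of the chain with level $i\le j'$. Either $i=J=j'$, or the previous member has level above $j'$; in both cases $i\ge tj'-1$. Thus $i/J\gtrsim1$, and $a_\lambda\ge(i/J)A\ge c_2A$ for small $c_2$. Then $b_\lambda\ge c_2A2^{-j's}\ge2\tau$. Finally, $S_\mu\subseteq S_\lambda^*$ since $i\le j$, and both indices are at $x$.
\end{proof}

\subsection{Negative results}

For a site $\mu$, let $T_\mu$ count the design points in $S_\mu$. Say an algorithm \emph{resolves} height $b$ at $f$ if its maximum error on $I$ is below $b/\sqrt{8L}$ with probability at least $\frac78$. As $\|\psi_\mu\|_\infty\ge(2^j/2L)^{1/2}$, an estimate of $f_\Omega$ this accurate tells us which sites of height $b$ in $I$ belong to $\Omega$.

The following lemma bounds the number of points this requires. The logarithm of the sparsity in its second part is familiar from \citet{castro14} and \citet{malloy}, and the product prior from \citet{arias}. We need a version which can be summed over blocks.

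\begin{lemma}\label{lem:cost}
Let $\K$ be a set of $K$ sites, with supports in $I$ and common height $b$.
\begin{enumerate}
\item If height $b$ is resolved at $f_\emptyset$, and at $f_{\{\mu\}}$ for all $\mu\in\K$, then $\E_{f_\emptyset}\sum_{\mu\in\K}T_\mu\gtrsim Kb^{-2}$.
\item Let the sites of all blocks enter $\Omega$ independently, those in $\K$ with probability $D/K$, where $16\le D\le K/20$. If $\Omega\cap\K$ can be recovered with probability at least $\frac34$, then under this prior, $\E\sum_{\mu\in\K}T_\mu\gtrsim Kb^{-2}\log(D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the chain rule, the Kullback--Leibler divergence from the law of the data under $f_\Omega$ to that under $f_{\Omega\cup\{\mu\}}$ is $\lesssim b^2\E_{f_\Omega}T_\mu$. Part 1 then follows from Pinsker's inequality.

For part 2, each observation involves at most one site, so the events $\{\mu\in\Omega\}$ remain independent under the posterior. Let $\bar\Omega$ be the posterior mode, and $e_\mu$ the posterior probability that it misclassifies $\mu$. Any estimate of $\Omega\cap\K$ is correct with posterior probability at most $\prod_\K(1-e_\mu)$. The event $G=\{\sum_\K e_\mu\le1\}$ therefore satisfies $\frac34\le\P(G)+e^{-1}\P(G^c)$, giving $\P(G)\ge\frac35$.

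Let $G_\mu=G\cap\{\mu\notin\bar\Omega\}$. Since $\sum_\K\P(G,\ \mu\text{ is misclassified})\le1$, we have
\[\frac1K\sum_\K\P(G_\mu\mid\mu\in\Omega)\le\frac1D,\qquad\frac1K\sum_\K\P(G_\mu\mid\mu\notin\Omega)\ge\frac35-\frac DK-\frac1K\ge\frac12.\]
Consider the divergence from the law of the data given $\mu\notin\Omega$ to that given $\mu\in\Omega$. By data processing and convexity, its average over $\K$ is at least $\frac12\log(D)-\log(2)\ge\frac14\log(D)$. By convexity again, each divergence is $\lesssim b^2\E[T_\mu\mid\mu\notin\Omega]\le2b^2\E T_\mu$.
\end{proof}

We will apply part 2 with $D$ a small power of $n$. By Markov's inequality, $|\Omega|\le n^{c'}$ with probability tending to one. So if Lemma~\ref{lem:blocks}(a) applies, resolving height $b$ throughout $\F$ implies the required recovery.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:minimax}]
Let $b=\varrho c_n(\kappa_0)$ for a small constant $\varrho$, and suppose height $b$ is resolved throughout $\F$. We choose blocks inside $I$, with height $b$ and $i=\lfloor tj\rfloor$.

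In the homogeneous and dense cases, take one block, with $E$ a fixed interval. Let $j$ be maximal subject to $b2^{js}\le c_0$ or $(b2^{jr'})^p\le c_0$, respectively. In the latter case, $A\le n^{-c}$. There are $K\asymp b^{-1/v}$ sites.

In the sparse case, take one block, with $j$ maximal subject to $b2^{js}\le c_0$, and $E=x_0+[2^{-ipu},2^{1-ipu})$. Then $K\asymp2^{j(1-ptu)}\asymp b^{-1/v}$.

In the critical case $p=1/v<1/s$, so we may fix $p<\gamma_-<\gamma_+<1/s$ with $t\gamma_+<\gamma_-$. Take one block for each $j$ with $b^{-\gamma_-}\le2^j\le b^{-\gamma_+}$, and let $|E|=c_0b^{-p}2^{-j}$. Both $A$ and $|E|$ are at most $n^{-c}$, and $|E|(2^{iu}A)^p\le|E|b^p2^{jpr'}=c_0$. Together, these blocks have $K\asymp mb^{-1/v}$ sites.

Now apply Lemmas~\ref{lem:blocks} and~\ref{lem:cost}, using (b) and part 1 in the extreme case, and (a) and part 2 otherwise. In all cases,
\[n\gtrsim m^{\kappa_0}b^{-2-1/v}\asymp\varrho^{-2-1/v}n,\]
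with constants not depending on $\varrho$. For small $\varrho$, this is impossible at every large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:price}]
Write $\kappa$ for the relevant exponent, and suppose the exceptional $t$ have positive outer measure. We may restrict them to a short compact interval, on which the classes are all dense or all sparse.

Fix a small $\varrho$. For each exceptional $t$, the height $b=\varrho c_n(\kappa)$ is resolved throughout its class for all large $n$. Outer measure is continuous along increasing sequences of sets. For large $n$, we can thus find $\asymp m$ values of $t$, at least $C/m$ apart, at which this holds simultaneously. The implied constants do not depend on $\varrho$.

To each such $t$ we assign one block, of height $b$, with $i=\lfloor tj\rfloor$. In the sparse case, choose $j$ and $|E|$ as in the previous proof, giving $K\asymp b^{-1/v}$ sites. In the dense case, take $|E|=1/m$, and $j$ maximal subject to $(b2^{jr'})^p\le c_0m$. This gives $K\asymp m^{1/(pr')-1}b^{-1/v}$ sites.

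To leading order, $j$ is $m\alpha(s')/s$ or $m/(2r'+1)$, respectively. Before rounding, $tj$ therefore has derivative $\gtrsim m$ in $t$, and the levels $i$ are distinct when $C$ is large. As our interval of $t$ is short, every $j$ exceeds every $i$.

For part 1, place the blocks as in Lemma~\ref{lem:blocks}(b), with $x_0$ interior to $I$. The condition $i\ge\lfloor tj\rfloor$ was used there only for sites in $\Omega$. Thus $f_\emptyset$ lies in every class, and $f_{\{\mu\}}$ in the class of the block containing $\mu$. We apply part 1 of Lemma~\ref{lem:cost} to each block.

For part 2, place the block for $t$ inside $[1-t-1/m,1-t]$. The blocks meeting $[0,1-t]$ are then those for values $t'\ge t$, and so have $i\ge\lfloor tj\rfloor$. Lemma~\ref{lem:blocks}(a) thus applies to all the classes at once. We apply part 2 of Lemma~\ref{lem:cost} to each block, under one common prior.

In either part, under a single probability measure, the expected number of points in each block is
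\[\gtrsim m^{\kappa-1}b^{-2-1/v}\gtrsim\varrho^{-2}n/m.\]
Summing over blocks gives $n\gtrsim\varrho^{-2}n$, a contradiction for small $\varrho$.
\end{proof}

\subsection{Constructive results}

We start with three lemmas on the components of the algorithm.

\begin{lemma}\label{lem:envelope}
For each level $i$, $\int\sup_{p\ge1}p^{-2}P_{i,p}\lesssim\sqrt m$. Hence $q^0$ is an intensity.
\end{lemma}

\begin{proof}
We may assume $\Lambda_i\ne\emptyset$. The function $\Phi(p)=\log\sum_{\Lambda_i}\tilde b_\lambda^p$ is convex, with $|\Phi'|\le m$. Cut $[a,a+1]$ into $O(\sqrt m)$ pieces of length at most $m^{-1/2}$, on each of which $\Phi'$ varies by at most $\sqrt m$. On a piece $[p_1,p_2]$, $\Phi$ is within $1$ of its chord, so
\[\Pi_\lambda(p)=\exp\big(p\log\tilde b_\lambda-\Phi(p)\big)\le e\big(\Pi_\lambda(p_1)+\Pi_\lambda(p_2)\big).\]
Thus $\sum_\lambda\sup_{p\in[a,a+1]}\Pi_\lambda(p)\lesssim\sqrt m$. Multiply by $a^{-2}$, sum over integers $a\ge1$, and use $\int U_\lambda\le10L$.
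\end{proof}

\begin{lemma}\label{lem:threshold}
Sample from an intensity $q$. With probability $1-O(n^{-c})$, every $\tilde\theta_\mu$ lies between $0$ and $\theta_\mu$, and for all $x$,
\[\sum_{\mu\text{ at }x}|\tilde\theta_\mu-\theta_\mu|\lesssim R(q,x)+\eps.\]
\end{lemma}

\begin{proof}
Let $V=\sigma+\|f\|_\infty$. The terms averaged in $\hat\theta_\mu$ have $d$th absolute moment at most $d!(CV)^d(n'/N_\mu(q))^{d-1}$. Bernstein's inequality gives
\begin{equation}\label{eq:bernstein}
\P(|\hat\theta_\mu-\theta_\mu|>z)\le2\exp\big(-cN_\mu(q)\min(z/V,z^2/V^2)\big),
\end{equation}
where $c$ depends only on the basis. Also,
\[\E\|\hat f^{\mathrm{lin}}-f\|_\infty\lesssim\sum_{j\le m/4}2^jn^{-1/2}+2^{-ms_0/4},\]
so $V\le\hat V\le V+2$ with probability $1-O(n^{-c})$.

At each level, $\sum_kN_{j,k}(q)\le n\int q$, so the indicator in \eqref{eq:soft} retains $O(nm)$ indices. For large $C_0$, a union bound shows that all their errors $|\hat\theta_\mu-\theta_\mu|$ lie below the thresholds, with probability $1-O(n^{-c})$. Both claims follow for these indices. The others have $\tilde\theta_\mu=0$, and either are negligible, or have $b_\mu\lesssim1<\sqrt{m/N_\mu(q)}$.
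\end{proof}

Measurements are uniformly sub-Gaussian, and a stage records $O(n)$ lower bounds. The event $\mathcal V$, that $\hat b_\mu\le b_\mu$ for all $\mu$ throughout the stage, therefore has probability $1-O(e^{-cm^2})$. In the other direction, a search finds a given coefficient at no logarithmic cost.

\begin{lemma}\label{lem:search}
Let $u>0$, and search $\K$ with budget $B\ge n/m^7$. If $\mu\in\K$ has $b_\mu\ge\eps/m^3$, then
\[\P(\hat b_\mu<b_\mu/2)\lesssim e^{-c\xi},\qquad\xi=Bb_\mu^2/|\K|.\]
\end{lemma}

\begin{proof}
Write $b=b_\mu$; we may assume $\xi$ exceeds a large constant. The numbers $\xi_l=B2^{-l}b^2/|\K_l|\ge2^l\xi$ are not random, and $n_lb^2\ge\xi_l/2$. Let $l^*$ be the first round with $\xi_l\ge32m^2$.

For $l<l^*$ we have $2^l\le32m^2$, and so $|\K_l|\ge Bb^2/(32m^2)^2\ge16$. By \eqref{eq:count}, at most $|\K_l|/16$ indices have height $b/4$ or more. If $\mu$ is eliminated in this round, then either $|W_\mu|<3b/4$, or at least $|\K_l|/8$ indices $\mu'$ of height below $b/4$ have $|W_{\mu'}|\ge3b/4$. By Markov's inequality, this has probability $\lesssim e^{-c2^l\xi}$.

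If $\mu$ reaches round $l^*$, then $m/\sqrt{n_{l^*}}\le b/4$. So $\hat b_\mu\ge b/2$, unless $|W_\mu|<3b/4$ in that round. Summing over $l\le l^*$ gives the result.
\end{proof}

Denote the error after stage $m$ by
\[\mathcal E_m=\sup_{x\in I}\sum_{\mu\text{ at }x}|\tilde\theta_\mu-\theta_\mu|.\]
We now study one stage, conditionally on the past. We assume the previous estimates satisfy $\tilde b_\lambda\le b_\lambda$, and take $\tau=\max(\eps,\mathcal E_{m-1})\lesssim1$ in Section~\ref{sec:det}. Every anchor then has $\tilde b_\lambda\ge b_\lambda/2\ge\tau$.

For a small constant $\eta>0$, put
\[\chi=\eta+1/s,\qquad\zeta=\chi/(\chi+2),\qquad\bar\eps=\eps^{1-\zeta}\tau^\zeta.\]
We will show that the stage brings the error down to order $\bar\eps$. As $\zeta<1$, this is enough.

\begin{lemma}\label{lem:contract}
Suppose there are events $G_m$, contained in the event of Lemma~\ref{lem:threshold} for the stage's final sample, such that under the above conditioning, $\P(G_m^c)\lesssim m^{-2}$ and $\E[\mathcal E_m1_{G_m}]\lesssim\bar\eps$. Then the algorithm attains $c_n(\kappa)$.
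\end{lemma}

\begin{proof}
Write $\eps_l$ for the value of $\eps$ in stage $l$, and let $l_0=\lfloor m/2\rfloor$. Let $G'_l$ be the event that Lemma~\ref{lem:threshold} holds for the final sample of stage $l_0$, and $G_{l_0+1},\dots,G_l$ all occur. Then $\P(G_m')=1-O(1/m)$.

Put $y_l=\E[\max(1,\mathcal E_l/\eps_l)1_{G'_l}]$. We have $y_{l_0}\lesssim2^{l_0}$. As $\eps_{l-1}\asymp\eps_l$, Jensen's inequality gives $y_l\le Cy_{l-1}^\zeta$, and hence $y_m\lesssim1$. The error in $\hat f$ on $I$ is $\lesssim\mathcal E_m+O_p(n^{-1/2})$, where the last term comes from the scaling coefficients.
\end{proof}

Call an intensity $q$ \emph{$w$-efficient} if, in every configuration,
\begin{equation}\label{eq:efficient}
\inf_{S_\mu}q\gtrsim wm^{-\kappa}\Gamma Z^\eta.
\end{equation}
By \eqref{eq:eps}, $n2^{-j}m^{-\kappa}\Gamma=\eps^{-2}2^{j'-j}$. With \eqref{eq:config}, the bound \eqref{eq:efficient} thus implies
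\begin{equation}\label{eq:N}
N_\mu(q)\gtrsim w\bar\eps^{-2}(\delta/\bar\eps)^\chi2^{\eta s(J-j)}.
\end{equation}
The last factor lets us sum errors over levels without losing a logarithm.

\begin{lemma}\label{lem:sum}
If $q$ is $w$-efficient, then for all $x\in I$,
\[\sum_{\mu\text{ at }x}\min\Big(b_\mu,\sqrt{w/N_\mu(q)}\Big)\lesssim\bar\eps.\]
\end{lemma}

\begin{proof}
First consider the indices at $x$ of height at least $\bar\eps$. Apply \eqref{eq:N} with $\delta=\bar\eps$, and $\mu^*$ the finest of them. Their contribution is at most a geometric series with sum $O(\bar\eps)$.

Next, for integers $h\ge1$ with $\delta=2^{-h}\bar\eps\ge\eps/m^3$, consider the heights in $[\delta,2\delta)$. In the same way, they contribute
\[\lesssim\bar\eps\sum_{d\ge0}\min\big(2^{-h},2^{(h\chi-\eta sd)/2}\big)\lesssim h2^{-h}\bar\eps.\]
This is summable in $h$, and the remaining heights are negligible.
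\end{proof}

We next show that one of our candidates is good.

\begin{lemma}\label{lem:candidate}
For $\kappa=\kappa_1$, some candidate $q^*$ is $m$-efficient. In the sparse case, $\omega(q^*)\gtrsim1/m$. In the other cases, $q^0$ is $m^c$-efficient.
\end{lemma}

\begin{proof}
Call a configuration \emph{degenerate} if (a) $j'<c_1m$, or (b) $pu<1$ and the anchor is not inner. In case (a), $\Gamma\le n^{-c}$ for small $c_1$. In case (b), $q^0$ and all the candidates are $\gtrsim2^i/m$ on $S_\mu$. Since $2^{j's}\le A/\eps\lesssim m/\eps$, and $1/v\ge1/s'>(1-t)/s$, we also have
\begin{equation}\label{eq:edge}
2^{-i}\Gamma\lesssim2^{(1-t)j'}\eps^{1/v}\lesssim m^{1/s}\eps^{1/v-(1-t)/s}\le n^{-c}.
\end{equation}
As $Z\le n$, for small $\eta$ all these intensities satisfy \eqref{eq:efficient} with $w=n^c$ in every degenerate configuration.

In the other configurations, $a_\lambda\le M$, so $A\lesssim1$. If $u=0$, then $\Gamma Z^{1/s}=A^{1/s}\lesssim1$, and we are done. So let $u>0$, and put
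\[Q=(2^{iu}A)^p,\qquad Q_0=(\eps Z2^{j'r'})^p.\]
We have $P_{i,p}\gtrsim Q$ on $S_\mu$. For an inner anchor, this follows from \eqref{eq:besov} and $\tilde b_\lambda\ge b_\lambda/2$; otherwise, it follows from $2^i\gtrsim Q$.

Now $Q=2^{(i-tj')pu}Q_0$, with $i-tj'\ge-1$. For any real $j_*$ and $i_*=\lfloor tj_*\rfloor$, we also have $\nu(i-i_*)\gtrsim\nu(i-tj')\nu(j'-j_*)$. Hence
\begin{equation}\label{eq:Q}
Q\gtrsim Q_0,\qquad\nu(i-i_*)Q\gtrsim\nu(j'-j_*)Q_0.
\end{equation}

\emph{Dense case.} Lowering $p$ slightly preserves \eqref{eq:besov}, $v$ and $pr'>1$, so we may take $p$ rational. Here $Q_0=\Gamma^{pr'}Z^p$. For any $X>0$,
\begin{equation}\label{eq:dense}
1+\nu(\log_2X)X^{pr'}Z^p\gtrsim XZ^{1/(2r')}.
\end{equation}
This is clear for $X\ge1$. For $X\le1$, the second term is $\gtrsim X^{2pr'}Z^p$, and we use $1+y\ge y^{1/(2pr')}$. Taking $X=\Gamma$ and $2^{j_*}=\eps^{-1/r'}$, we see that $q^{p,i_*}$ is $m$-efficient. Furthermore,
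\[q^0\gtrsim1+Q_0/m\ge m^{-1/(pr')}\Gamma Z^{1/r'},\]
so $q^0$ is $m^{1-1/(pr')}$-efficient.

\emph{Critical case.} Here $Q_0=\Gamma Z^p$ and $\kappa=2$. Changing $p$ by at most $1/m$ changes $P_{i,p}$ by at most a factor of four. Some candidate is therefore $\gtrsim Q_0/m$, and so is $m$-efficient. The envelope term gives $q^0\gtrsim m^{-3/2}Q_0$, so $q^0$ is $m^{1/2}$-efficient.

\emph{Sparse case.} Let $2^{j_*}=\eps^{-1/s}$, and $X=2^{j'-j_*}=(A/Z)^{1/s}\lesssim1$. Then $Q_0=\Gamma X^{-(1-pr')}Z^p$, and \eqref{eq:Q} gives
\begin{equation}\label{eq:sparse}
\nu(i-i_*)Q\gtrsim\Gamma X^{-c}Z^p.
\end{equation}
Now raise $p$ slightly to a rational, lowering $u$ to keep $pu$ fixed. This preserves $s'$ and $pr'<1$. As inner indices have $a_\lambda\le M$, it also preserves \eqref{eq:besov} for the sum over them, which is all we used. The resulting candidate $q^*=q^{p,i_*}$ is $\gtrsim\Gamma X^{-c}Z^p$ on $S_\mu$, and has weight $\asymp\pi_{i_*}\asymp1/m$.
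\end{proof}

In the sparse case, we must also study the targeted searches. Define $j^\circ$ by $2^{-j^\circ s}=\bar\eps$, and for $j\le j^\circ$, put
\[\Delta_j=j^\circ-j,\qquad\delta_j=\bar\eps\,\nu(\Delta_j).\]
Then $\sum_j\delta_j\lesssim\bar\eps$, and $\delta_j\ge\eps/m^3$. Call $\mu$ \emph{relevant} if it meets $I$, has level $j\le j^\circ$, and $b_\mu\ge\delta_j$. We attach to it a configuration with $\mu^*=\mu$ and $\delta=\delta_j$, and call $\mu$ degenerate if this configuration is. Note that in it, $X\le2^{-\Delta_j}$.

\begin{lemma}\label{lem:targeted}
In the sparse case, let $\kappa=1$. If $\mu$ is relevant and not degenerate, then after Step 1,
\[\P(\hat b_\mu<b_\mu/2)\lesssim\exp\big(-c2^{c\Delta_j}b_\mu^2/\delta_j^2\big).\]
The same holds for $\kappa=0$, if in Step 1 we replace $\pi_i$ by $\nu(i-i_*)$, where $i_*=\lfloor(t/s)\log_2(1/\eps)\rfloor$.
\end{lemma}

\begin{proof}
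Write $\Delta=\Delta_j$ and $\delta=\delta_j$, so $A=\nu(\Delta)2^{-s\Delta}$. We use the searches based on all indices if $pu=1$, and on inner indices otherwise. Either way, these indices include the anchor $\lambda$, and all have $a\le M$.

Choose $h$ with $2^{-h}\le c_2A2^{-is}/2<2^{1-h}$. Then $\lambda\in T$, and $\rho\lesssim1/Q$ by \eqref{eq:besov}. Also,
\[h=is+O(1+\Delta),\qquad is-O(1)\le h_i\le h.\]
The list for $(i,h,j)$ contains $\mu$, and has $O(2^j\rho)$ members.

Under either hypothesis, $\pi_i\gtrsim m^{-\kappa}\nu(i-i_*)$. So by \eqref{eq:sparse}, \eqref{eq:eps} and \eqref{eq:config},
\[\Xi:=\frac{n\pi_i\delta^2}{2^j\rho}\gtrsim(\delta/\bar\eps)^{\chi+2}X^{-c}\gtrsim2^{c\Delta}.\]
Since $j/i\lesssim1$ and $\log_2(1/\delta)=js+O(1+\Delta)$, we have
\[(1+2h/i)(\hat\jmath-j)=\log_2\Xi+2\log_2(1/\delta)-2hj/i=\log_2\Xi+O(1+\Delta).\]
Both $h-h_i$ and $|j-\hat\jmath|$ are therefore $\lesssim\log(2+\Xi)$, and the search has budget $\gtrsim n\pi_i/\log(2+\Xi)^4$. As $\Xi\lesssim n$, this is $\gtrsim n/m^6$. Lemma~\ref{lem:search} then applies, with
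\[\xi\gtrsim\frac{b_\mu^2}{\delta^2}\,\frac{\Xi}{\log(2+\Xi)^4}\gtrsim2^{c\Delta}\frac{b_\mu^2}{\delta^2}.\qedhere\]
\end{proof}

We can now bound the total height which the screening step may overlook,
\[H=\sup_{x\in I}\sum_{\mu\text{ at }x}b_\mu1\big(N_\mu(q^1)b_\mu^2<\ell\big).\]

\begin{lemma}\label{lem:H}
If $q^1$ is $\ell$-efficient, then $H\lesssim\bar\eps$. In Algorithm 1, for $\kappa=\kappa_1$, we have $\E[H1_{\mathcal V}]\lesssim\bar\eps$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lem:sum}. As $q^1\ge q^0$, Lemma~\ref{lem:candidate} then leaves only the sparse case.

Call $\mu$ \emph{hard} if it meets $I$ and $N_\mu(q^0)b_\mu^2<\ell$; only these indices contribute to $H$. Hard indices which are not inner are negligible, since at levels $O(m)$ they have $N_\mu(q^0)\gtrsim n/m$. Inner indices above level $j^\circ$ contribute $O(\bar\eps)$. So if no relevant index is hard, $H\lesssim\bar\eps$. Otherwise, let $\mu$ maximise $W=b_\mu/\delta_j$ among those which are. Then $H\lesssim W\bar\eps$.

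This $\mu$ is not degenerate, as \eqref{eq:N} with $w=n^c$ would contradict hardness. Hence $q^0\gtrsim q^*/m\gtrsim\Gamma X^{-c}/m$ on $S_\mu$. As in the last proof, we obtain $\ell>N_\mu(q^0)\delta_j^2\gtrsim2^{c\Delta_j}$, and so $\delta_j\ge\bar\eps/\ell$.

By Lemma~\ref{lem:targeted}, $\hat b_\mu\ge b_\mu/2$ except with probability $O(e^{-cW^2})$. Suppose this holds, along with $\mathcal V$. Then $\mu$ is eligible in Step 2, so $b_{\hat\mu}\ge\hat b_{\hat\mu}\ge\bar\eps/(2\ell)$. From the eligibility of $\hat\mu$, and from \eqref{eq:N} with $\delta=\bar\eps/(2\ell)$,
\[N_{\hat\mu}(q^0)\le4\ell^3\bar\eps^{-2},\qquad N_{\hat\mu}(q^*)\gtrsim m\ell^{-\chi}\bar\eps^{-2}.\]
As $\omega(q^*)\gtrsim1/m$, we deduce $q^1\gtrsim\ell^{-\chi-3}q^*$. Thus $q^1$ is $\ell$-efficient, and $H\lesssim\bar\eps$. Altogether, $\E[H1_{\mathcal V}]\lesssim\bar\eps(1+We^{-cW^2})\lesssim\bar\eps$.
\end{proof}

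Our last lemma shows that screening exposes every poor candidate.

\begin{lemma}\label{lem:screen}
Let $u>0$, and fix at most $2m^5$ pairs $(q,I')$, with $I'\subseteq I$, before Step 3. With probability $1-O(m^{-2})$, all of them satisfy
\[\sup_{I'}R(q,\cdot)\le4\sup_{I'}\hat R(q,\cdot)+2H+C\eps.\]
\end{lemma}

\begin{proof}
Condition on the data before Step 3. Take $\mu$ with $b_\mu\ge\eps/m^3$ and $N_\mu(q^1)b_\mu^2\ge\ell$, and let $2^{-h}\le b_\mu<2^{1-h}$. By \eqref{eq:bernstein}, $\mu\in\mathcal L_h$ with probability $1-O(e^{-c\ell})$.

At most $O(m^2nb_\mu^2)$ indices pass the first condition defining $\mathcal L_h$. Those of height below $2^{-h-2}$ pass the second with probability $O(e^{-c\ell})$, and the rest are counted by \eqref{eq:count}. Thus $\E|\mathcal L_h|\lesssim nb_\mu^2e^{-c\ell}$. By Markov's inequality and Lemma~\ref{lem:search}, $\P(\hat b_\mu<b_\mu/2)\lesssim e^{-c\ell}$.

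For each pair, choose $x\in I'$ where $R(q,x)$ is at least half its supremum. There are $O(m^6)$ indices $\mu$ as above at these points. Since $m^6e^{-c\ell}\lesssim m^{-2}$, with the stated probability they all have $\hat b_\mu\ge b_\mu/2$. The other indices at each point contribute at most $H+C\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\kappa=\kappa_1$, and let $\hat q$ be the selected candidate. If $u=0$, every candidate is $m$-efficient, so $\sup_IR(\hat q,\cdot)\lesssim\bar\eps$ by Lemma~\ref{lem:sum}. If $u>0$, apply Lemma~\ref{lem:screen} to all the candidates, with $I'=I$. On its event and $\mathcal V$,
\[\sup_IR(\hat q,\cdot)\lesssim\sup_I\hat R(q^*,\cdot)+H+\eps\le\sup_IR(q^*,\cdot)+H+\eps\lesssim\bar\eps+H.\]
Lemmas~\ref{lem:threshold} and~\ref{lem:H} then give the hypotheses of Lemma~\ref{lem:contract}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:minimax}]
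By Theorem~\ref{thm:main}, only the extreme case remains. We use a shorter procedure, \emph{Algorithm 2}. In each stage, run Step 1 over all indices, and let $F_h=\{\mu:\hat b_\mu\ge2^{-h}\}$. Then sample from
\[q=1+\sum_{|h|\le m,\ F_h\ne\emptyset}\frac1{m|F_h|}\sum_{\mu\in F_h}U_\mu,\]
and form the estimates \eqref{eq:soft}. We claim this attains $c_n(\kappa)$ under either hypothesis of Lemma~\ref{lem:targeted}.

Let $\mu$ be relevant. If it is degenerate, it is of type (a), and $q\ge1$ gives $N_\mu(q)\delta_j^2\ge m$. If instead $\hat b_\mu\ge b_\mu/2$, the same bound holds on $\mathcal V$, by \eqref{eq:count} applied to $F_h$ with $\delta_j/4<2^{-h}\le\delta_j/2$.

Let $W$ be the maximum of $1$ and $b_\mu/\delta_j$ over all other relevant $\mu$. As every $a_\mu\le M$, the levels above $j^\circ$ contribute $O(\bar\eps)$. So on $\mathcal V$, $\sup_IR(q,\cdot)\lesssim W\bar\eps$.

Since $pu=1$, level $j$ has at most $(M/(\delta_j2^{js}))^p\lesssim2^{C\Delta_j}$ relevant indices. By Lemma~\ref{lem:targeted}, for $w\ge1$,
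\[\P(W>w)\lesssim\sum_{j\le j^\circ}2^{C\Delta_j}\exp(-c2^{c\Delta_j}w^2)\lesssim e^{-cw^2}.\]
Thus $\E W\lesssim1$, and Lemma~\ref{lem:contract} proves the claim. Taking $\kappa=0$ gives the theorem. For $\kappa=1$, note that Algorithm 2 uses no knowledge of the class, or of $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
We first construct \emph{Algorithm 3}, which attains $c_n(\kappa_2)$ outside the extreme case without knowing $I$. Build the candidates and $q^0$ as if $I=[0,1]$.

To protect the endpoints, split $[0,1)$ into $m$ equal cells. For each cell, level $i$ and integer $|h|\le m$, mark the first and last index $(i,k)$ with $2^{-i}k$ in the cell and $\tilde b_{i,k}\ge2^{-h}$. Let $g=m^{-4}\sum U_\lambda$, summing over the $O(m^4)$ marked indices. Omit Steps 1 and 2, and run Step 3 with $q^1=q^0+g$. For each candidate $q$, put $\check q=q^1+q/m$.

Let $z_1,z_2,\dots$ enumerate the rationals in $(0,1)$. For $a\le m$ and $|h|\le m$, choose a candidate $q_{a,h,+}$ for which $\hat R(\check q,\cdot)\le2^{-h}$ on the largest interval, under inclusion, extending rightwards from $z_a$. Choose $q_{a,h,-}$ likewise, extending leftwards. The final sample is taken from the intensity
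\[\hat q=q^1+m^{-1}\sum_{a,h,\pm}2^{-a}q_{a,h,\pm}.\]

We claim that, for $\kappa=\kappa_2$, $q^1$ is $m^{1/2}$-efficient, and some $\check q^*$ is $m$-efficient. We follow the proof of Lemma~\ref{lem:candidate}, redefining case (b) to be $a_\lambda>4M$. This forces $pu<1$, and the closure of $S_\lambda$ must contain an endpoint $z$ of $I$, say the right one.

In that case, take $2^{-h}\le\tilde b_\lambda<2^{1-h}$. Then $2^{-h}>M2^{-is}$, so no inner index at level $i$ passes this threshold. The first index $\lambda'$ in the cell of $\lambda$ which does so lies at most $1/m$ to the left of $\lambda$. As it is not inner, the closure of its support also contains $z$. Thus $S_\mu\subseteq S^*_{\lambda'}$, and $g\ge2^i/m^4$ on $S_\mu$, which suffices by \eqref{eq:edge}.

In non-degenerate configurations, we again have $A\lesssim1$, which settles $u=0$. For $u>0$, we still have $P_{i,p}\gtrsim Q$, since \eqref{eq:besov} is global. Using a candidate exponent within $1/m$ of $p$, we find that on $S_\mu$,
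\[q^1\gtrsim1+m^{-3/2}Q_0,\qquad\check q^*\gtrsim q^1+m^{-1}\nu(j'-j_*)Q_0.\]
In the critical and sparse cases, the claim follows from our earlier expressions for $Q_0$. In the dense case, choose $j_*$ so that $2^{j'-j_*}=m^{-1/(pr')}\Gamma$, and apply \eqref{eq:dense} with this value of $X$. We also have $q^1\gtrsim m^{-3/(2pr')}\Gamma Z^{1/r'}$, and $\kappa_2-3/(2pr')\ge\frac12$. This proves the claim.

Now fix $z_a$ in the interior of $I$, splitting $I$ into intervals $I^\pm$. By Lemma~\ref{lem:sum}, we may choose $2^{-h}\asymp\bar\eps$ with $R(\check q^*,\cdot)\le2^{-h}$ on $I$. On $\mathcal V$, our selection then ensures $\hat R(\check q_{a,h,\pm},\cdot)\le2^{-h}$ on $I^\pm$. For $u>0$, apply Lemma~\ref{lem:screen} to the pairs $(\check q,I^\pm)$, noting that $H\lesssim\bar\eps$ by Lemma~\ref{lem:H}. As $\hat q\ge2^{-a}\check q_{a,h,\pm}$, we obtain $\sup_IR(\hat q,\cdot)\lesssim\bar\eps$. For $u=0$, this holds as $q^1$ is itself $m$-efficient. By Lemma~\ref{lem:contract}, Algorithm 3 attains $c_n(\kappa_2)$.

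Finally, we run countably many algorithms in parallel, giving the $a$th a fraction $2^{-a}$ of the observations. They are Algorithm 2 with its original weights $\pi_i$, Algorithm 3, and a copy of Algorithm 1 for each closed interval with rational endpoints. After $n$ observations, consider those with $2^{-a}\ge n^{-1/2}$. For each $\mu$, report whichever of their estimates $\tilde\theta_\mu$ has the largest modulus, and take the scaling coefficients from the first.

By Lemma~\ref{lem:threshold}, with probability tending to one, all these estimates lie between $0$ and $\theta_\mu$. In every coefficient, the combined estimate is then at least as accurate as each of them. Part 2 follows from Algorithms 2 and 3. For part 1, enclose the given interval in a closed interval $I'\subseteq I$ with rational endpoints, taking $I'=I$ if $I=[0,1]$. Since $\F\subseteq\F(p,r,s,t,M,I')$, Theorem~\ref{thm:main} applies to the copy of Algorithm 1 for $I'$.
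\end{proof}

\end{document}
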